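\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\gamma}
\newcommand{\G}{\Gamma}
\newcommand{\inv}{^{-1}}
\newcommand{\del}{\partial}
\newcommand{\CP}{\mathbb{C}P^2}
\newcommand{\CPbar}{\overline{\mathbb{C}P^2}}

\begin{document}

\title{On simple wrinkled fibrations of genus one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{4-manifolds, fold, cusp, simple wrinkled fibration, Heegaard splitting}

\begin{abstract}
We give a short proof of Behrens' classification of the closed 4-manifolds with a genus one simple wrinkled fibration over the sphere. The connected summands are read off from the genus one Heegaard splitting of~$S^3$, without handle slides. The examples come from local moves and from pulling back a single fibration along $z\mapsto z^k$, so that no fibration has to be reconstructed from its vanishing cycles.
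\end{abstract}
\maketitle

\section{Introduction}

Since Auroux, Donaldson and Katzarkov~\cite{ADK} added folds to Lefschetz fibrations, maps to the 2-sphere have become a tool for the study of all smooth 4-manifolds. Lekili~\cite{Lekili} brought cusps into the theory, and Williams~\cite{Williams} proved that every closed, oriented 4-manifold has a map to~$S^2$ whose critical points form one injectively mapped circle of indefinite folds and cusps. Behrens~\cite{Behrens} named such maps \emph{simple wrinkled fibrations} and determined the manifolds that occur in the lowest genus. Our goal is a simpler proof of his result.

\begin{theorem}[Behrens {\cite[Theorem~1.1]{Behrens}}]\label{T:main}
Let $X$ be a smooth, closed, oriented 4-manifold. There is a simple wrinkled fibration $X\to S^2$ of genus one if and only if $X$ is diffeomorphic to a connected sum $k(S^2\times S^2)$ or $m\CP\#n\CPbar$ with $k,m,n\geq1$.
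\end{theorem}

The proof in~\cite{Behrens} passes from fibrations to sequences of vanishing cycles and back again. It converts the sequences into Kirby diagrams with 1-handles, computes their framings, and splits off summands by handle slides, while keeping track of how the resulting fibrations over the disk close off. We retain its handle decomposition and its induction on the number of cusps. The other steps are replaced by two observations.

First, the 2-handles belonging to two vanishing cycles that meet once create a twice punctured 3-sphere in the boundary, in which the fibers between them are Heegaard tori. The curves to be removed in the induction lie on these tori and \emph{already} form an unknot or a Hopf link. Second, the examples can be produced without reference to vanishing cycles. In the non-spin case we modify a map on the given manifold. In the spin case we write down a fiber product and let the ``only if'' part of the theorem identify it. Consequently the induction concerns only handlebodies, and it need not remember any fibration or any sign.

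Section~\ref{S:prelim} states the standard facts that we use. In Section~\ref{S:handles} we derive the handle decomposition, in Section~\ref{S:subst} we split off summands, and in Section~\ref{S:classification} we prove the theorem. No result of~\cite{Behrens} is assumed.

The argument should be compared with the classification of torus actions by Orlik and Raymond~\cite{OR}, which involves the same sequences of curves (see also~\cite{Melvin}) and has been applied to genus one multisections in~\cite{IKLM}. We do not use that classification, but the arithmetic in Lemma~\ref{L:circuits} is classical in that setting. Placing attaching circles on Heegaard tori is familiar from multisections~\cite{IN}; the Hopf link of $S^2\times S^2$ appears in this way in~\cite[Section~3.1]{IKLM}. Our non-spin examples are an instance of the passage from Lefschetz fibrations to simple wrinkled fibrations noted in~\cite[Example~3.7]{Behrens} and studied in~\cite{BH}. The spin examples borrow the idea of base change from the theory of fibered complex surfaces.

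\subsection*{Conventions}
Everything is smooth and corners are tacitly rounded. Both conditions in Theorem~\ref{T:main} are unchanged if the orientation of~$X$ is reversed. We write $\pm\CP$ for either of $\CP$ and~$\CPbar$. A \emph{sphere bundle} is the total space of a linear $S^2$-bundle over~$S^2$, that is, $S^2\times S^2$ or $\CP\#\CPbar$.

\section{Preliminaries}\label{S:prelim}

\subsection{Folds, cusps and local moves}\label{S:singularities}
The (indefinite) \emph{folds} and \emph{cusps} of a map from a 4-manifold to a surface are the critical points with the respective local models
\[
(t,x,y,z)\mapsto(t,\,-x^2-y^2+z^2),\qquad
(t,x,y,z)\mapsto(t,\,-x^3+3tx-y^2+z^2).
\]

\begin{definition}
Let $X$ be a closed, oriented 4-manifold. A surjective map $w\colon X\to S^2$ with connected fibers is a \emph{simple wrinkled fibration} if its critical locus is connected, consists of folds and at least one cusp, and is mapped injectively. Its \emph{genus} is the largest genus of a regular fiber.
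\end{definition}

Both models are open maps, so it suffices to check connectedness for the regular fibers. Over a short arc transverse to the image of the folds, $w$ is a Morse function with one critical point, of index 1 or~2 according to the direction. In the index~2 direction a nonseparating curve, the \emph{vanishing cycle}, collapses and the genus drops by one. In target coordinates $(t,s)$, the cusp model has critical image $s^2=4t^3$. For fixed $t>0$ the lower critical value has index~1 and the upper one has index~2. Thus the genus is higher on the thin side $s^2<4t^3$, and cusps point into the region of lower genus.

A \emph{Lefschetz point} is a critical point modeled on $(u,v)\mapsto uv$ in complex coordinates of either orientation. Suppose that $f\colon X\to S^2$ has connected fibers and only folds, cusps and Lefschetz points, on which it is injective. Then the following local modifications of~$f$ are always possible; see~\cite[Section~3]{Lekili} and~\cite[Section~3.1]{BS}. The last one goes back to Levine~\cite{Levine}.
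\begin{itemize}
\item \emph{Birth.} Near a regular value, create a critical circle with two cusps.
\item \emph{Wrinkling.} Replace a Lefschetz point by a critical circle with three cusps.
\item \emph{Merging cusps.} Given two cusps that point at each other along an embedded arc of regular values, replace them by two fold arcs running parallel to that arc.
\end{itemize}
In the first two moves the new circle is mapped injectively onto the boundary of a small disk, with the cusps pointing outward.

\subsection{Curves on the torus}\label{S:torus}
By a \emph{curve} we mean an essential simple closed curve on~$T^2$ up to isotopy, or equivalently a primitive vector in $H_1(T^2)=\Z^2$ up to sign. Two curves $a,d$ are \emph{dual} if $\det(a,d)=\pm1$.

Let $U(a,d)$ be obtained from $T^2\times[0,1]$ by attaching 3-dimensional 2-handles along $a\times\{0\}$ and $d\times\{1\}$. Its first homology is $\Z^2/\langle a,d\rangle$. If $a$ and~$d$ are dual, then filling the two boundary spheres with balls gives the genus one Heegaard splitting
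\begin{equation}\label{E:Heegaard}
S^3=V_a\cup\big(T^2\times[0,1]\big)\cup V_d,
\end{equation}
where $V_a$ and~$V_d$ are solid tori with meridians $a$ and~$d$. In particular, $U(a,d)\cong S^2\times[0,1]$. On a level torus the curve $pa+qd$ is a $(p,q)$ torus knot, and the framing given by the torus has coefficient~$\pm pq$.

\subsection{Sphere bundles and projective planes}
We need three textbook facts. For the first two see~\cite[Chapters~4 and~5]{GS}.
\begin{enumerate}
\item[(F1)] Attaching a 2-handle to $D^4$ along a $\pm1$-framed unknot gives $\pm\CP$ minus a ball. Attaching 2-handles along a Hopf link with a 0-framed component gives a sphere bundle minus a ball.
\item[(F2)] $(S^2\times S^2)\#(\pm\CP)\cong\CP\#\CPbar\#(\pm\CP)$.
\item[(F3)] Any union of two copies of $S^2\times D^2$ along their boundaries is a sphere bundle.
\end{enumerate}
The third holds because every diffeomorphism of $S^2\times S^1$ is isotopic to one of the form $(p,\zeta)\mapsto(A(\zeta)p,\zeta^{\pm1})$ with $A\colon S^1\to O(3)$. This is Gluck's theorem~\cite{Gluck}; see~\cite{Hatcher} for the smooth category.

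\section{Handle decompositions}\label{S:handles}

\begin{definition}
A \emph{circuit} of length $c\geq2$ is a cyclically ordered sequence of curves $\G=(\g_1,\dots,\g_c)$ in which any two neighbors are dual. We denote by $Z(\G)$ the result of attaching 2-handles to $T^2\times D^2$ along the circles $\g_i\times\{\theta_i\}$, framed by the tori $T^2\times\{\theta_i\}$, where $\theta_1,\dots,\theta_c\in\del D^2$ are distinct and in cyclic order.
\end{definition}

The framing condition says that the $i$-th handle is $h_i\times I_i$, where $h_i$ is a 3-dimensional 2-handle attached along~$\g_i$ and $I_i\subset\del D^2$ is an arc around~$\theta_i$. The next statement is the genus one case of the decomposition in~\cite[Section~3.2]{Behrens}, and we prove it with the same kind of Morse function.

\begin{proposition}\label{P:handles}
Let $w\colon X\to S^2$ be a simple wrinkled fibration of genus one with $c$ cusps. Then $X\cong Z(\G)\cup_\del(S^2\times D^2)$ for a circuit~$\G$ of length~$c$. In particular, $\chi(X)=c+2$.
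\end{proposition}

\begin{proof}
The critical image is a Jordan curve, with torus fibers on one side and sphere fibers on the other. After a diffeomorphism of $S^2=\R^2\cup\{\infty\}$ it is given in polar coordinates by
\[
r=\rho(\theta):=2-|\sin(c\theta/2)|^{2/3},
\]
with the tori inside. Indeed, this curve also has $c$ outward cusps of the form $s^2=4t^3$, with $t=2-r$ and $s=2\sin(c\theta/2)$. So we can match the two curves near the cusps, extend along the arcs between them, and then extend over the two complementary disks. Trivialize~$w$ over the open inner disk. The vanishing cycles of the fold arcs then become curves $\g_1,\dots,\g_c$ on one torus.

To see that neighbors are dual, take a small rectangle $|t|\leq\delta$, $|s|\leq\eta$ in the target chart of the cusp between $\g_i$ and~$\g_{i+1}$, with $\eta^2>4\delta^3$. The function $t\circ w$ is a submersion on the preimage of the rectangle and on the preimages of the sides $s=\pm\eta$. Hence the preimages of the sides $t=\delta$ and $t=-\delta$ are diffeomorphic. These are $U(\g_i,\g_{i+1})$ and $S^2\times[0,1]$, so $\g_i$ and $\g_{i+1}$ generate~$\Z^2$. This also shows that $c\geq2$.

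Now consider $r\circ w$ over the annulus $\frac12\leq r\leq3$. At a critical point of~$w$ the image of~$dw$ is the tangent line of the critical image, which is radial at the cusps. Thus $r\circ w$ has exactly one critical point on each fold arc, over the nondegenerate minimum $\rho(\theta_i)=1$. The Morse lemma with parameter~$\theta$ gives coordinates $(\theta,x,y,z)$ near this point with
\[
r\circ w=\rho(\theta)-x^2-y^2+z^2,
\]
where the signs reflect that the genus drops as $r$ increases. This is a Morse singularity of index~2. Its attaching circle $\{\theta=\theta_i,\ z=0,\ x^2+y^2=\varepsilon\}$ is the curve~$\g_i$ in the fiber over $(1-\varepsilon,\theta_i)$. The framing is given by~$\del_z$, which is tangent to that fiber. Therefore $w\inv\{r\leq3\}\cong Z(\G)$. The rest of~$X$ is an $S^2$-bundle over a disk.
\end{proof}

\section{Substitutions}\label{S:subst}

We now find the manifolds $U(a,d)$ inside $Z(\G)$ and use them to shorten circuits.

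\begin{lemma}\label{L:subst}
Let $a$ and $d$ be dual curves and let $\G$ be a circuit.
\begin{enumerate}
\item If $\G=(a,d)$, then $Z(\G)\cong S^2\times D^2$.
\item If $\G'$ arises from $\G$ by replacing consecutive entries $(a,b,d)$ with $(a,d)$, then $Z(\G)\cong Z(\G')\#(\pm\CP)$.
\item If $\G'$ arises from $\G$ by replacing consecutive entries $(a,b,a,d)$ with $(a,d)$, then $Z(\G)\cong Z(\G')\#S$ for a sphere bundle~$S$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), view $D^2$ as a square with $I_1$ and~$I_2$ as opposite sides. Then $Z(\G)=U(a,d)\times[0,1]\cong S^2\times D^2$.

In (2) and~(3), $Z(\G)$ is obtained from $Z(\G')$ by attaching 2-handles along the framed link~$L$ of deleted curves. This link lies in $T^2\times J$, where $J\subset\del D^2$ is the gap between the arcs belonging to $a$ and~$d$. Together with the adjacent ends of the two handles, $T^2\times J$ forms a copy of $U(a,d)$ in $\del Z(\G')$. In $U(a,d)\cong S^2\times[0,1]$ the link misses some arc $\{p\}\times[0,1]$, so it lies in a 3-ball. It follows that $Z(\G)$ is the boundary sum of $Z(\G')$ with the manifold obtained from~$D^4$ by attaching 2-handles along~$L$, where $L$ is now regarded as a link in the 3-sphere~\eqref{E:Heegaard}.

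In case~(2) the curve~$b$ is dual to both $a$ and~$d$. So $b=\pm a\pm d$, and $L$ is a $\pm1$-framed unknot. In case~(3) a level torus between the two components splits~$S^3$ into two solid tori. The first has meridian~$a$ and contains the dual curve~$b$, and the second has meridian~$d$ and contains the dual curve~$a$. Each component is therefore isotopic, within its solid torus, to the core. So $L$ is a Hopf link, and its component $a=1\cdot a+0\cdot d$ has framing~0. Both claims now follow from~(F1).
\end{proof}

\section{Manifolds with genus one fibrations}\label{S:classification}

We first construct the examples. The spin ones will be identified at the end.

\begin{proposition}\label{P:examples}
Let $k,m,n\geq1$. There are simple wrinkled fibrations of genus one
\begin{enumerate}
\item on $m\CP\#n\CPbar$, and
\item on some closed spin 4-manifold $X_k$ with $\chi(X_k)=2k+2$.
\end{enumerate}
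\end{proposition}

\begin{proof}
(1) Choose $m+n-2$ points in distinct fibers of the bundle $\CP\#\CPbar\to S^2$. Around each, choose complex coordinates $(z_1,z_2)$ in which the projection is~$z_1$. Conjugating $z_2$ where necessary, we arrange that exactly $n-1$ of these charts preserve orientation. Blowing up the points in these charts gives a map $m\CP\#n\CPbar\to S^2$ whose regular fibers are spheres. In the two charts $(z_1,z_2)=(u,uv)$ and $(z_1,z_2)=(uv,v)$ of a blow-up the map is $u$ and~$uv$, so each blow-up creates one Lefschetz point.

Wrinkle all these points and perform one birth. The critical image now bounds disjoint disks with torus fibers, each with at least two cusps pointing into their connected complement. Merging cusps of two different disks joins them into one disk of the same kind. Repeat this until one disk is left.

(2) A birth on the projection of $Y=S^2\times S^2$ gives a genus one simple wrinkled fibration $w\colon Y\to S^2=\C\cup\{\infty\}$ with two cusps. We may assume that $0$ and~$\infty$ are regular values on opposite sides of its critical image. Put
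\[
X_k=\{(z,p)\in S^2\times Y \mid z^k=w(p)\},\qquad w_k(z,p)=z.
\]
The maps $z\mapsto z^k$ and~$w$ have no common critical value, so their product is transverse to the diagonal in $S^2\times S^2$. Thus $X_k$ is a closed 4-dimensional submanifold of $(S^2)^3$ whose normal bundle is a pullback of~$TS^2$. Since $TS^2$ is stably trivial, so is~$TX_k$. Hence $X_k$ is orientable and spin.

The fiber of $w_k$ over~$z$ is $w\inv(z^k)$. Near $0$ and~$\infty$ the map~$w_k$ is the pullback of a fiber bundle, and elsewhere it agrees with~$w$ up to a local diffeomorphism of the base. The critical image of~$w$ winds once around~$0$, so its preimage under $z\mapsto z^k$ is a single Jordan curve with $2k$ cusps. Therefore $w_k$ is a simple wrinkled fibration of genus one, and $\chi(X_k)=2k+2$ by Proposition~\ref{P:handles}.
\end{proof}

In the other direction we have the following.

\begin{proposition}\label{P:classification}
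The total space of a simple wrinkled fibration $X\to S^2$ of genus one is a connected sum of one or more sphere bundles and some number of copies of~$\pm\CP$.
\end{proposition}

All that is missing is that one of the substitutions in Lemma~\ref{L:subst} always applies.

\begin{lemma}\label{L:circuits}
A circuit of length $c\geq3$ has consecutive entries $(a,b,d)$ or $(a,b,a,d)$ with $a$ and~$d$ dual.
\end{lemma}

\begin{proof}
Let $b\in\Z^2$ be an entry of greatest Euclidean length. Choose the signs of its predecessor~$a$ and its successor~$a'$ so that $\det(a,b)=\det(a',b)=1$. Then $a'-a=jb$ for an integer~$j$. As $a'$ is not a negative multiple of~$a$,
\[
|j|\,\|b\|=\|a'-a\|<\|a'\|+\|a\|\leq2\|b\|.
\]
If $j=\pm1$, then $\det(a,a')=\pm1$ and we take $d=a'$. Otherwise $j=0$ and $a'=a$. These two entries are then not neighbors, so $c\geq4$, and we take $d$ to be the successor of~$a'$.
\end{proof}

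\begin{proof}[Proof of Proposition~\ref{P:classification}]
Write $X\cong Z(\G)\cup_\del(S^2\times D^2)$ as in Proposition~\ref{P:handles}. By Lemmas~\ref{L:circuits} and~\ref{L:subst} and induction on the length of~$\G$, we have $Z(\G)\cong(S^2\times D^2)\#N$, where $N$ is a possibly empty connected sum of sphere bundles and copies of~$\pm\CP$. By~(F3), $X$ is the connected sum of~$N$ with a sphere bundle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Suppose that $X$ has a simple wrinkled fibration of genus one, and decompose it as in Proposition~\ref{P:classification}. If all summands are $S^2\times S^2$, then $X\cong k(S^2\times S^2)$ with $k\geq1$. Otherwise $X$ has a summand~$\pm\CP$, and (F2) turns every $S^2\times S^2$ into $\CP\#\CPbar$. As there is at least one sphere bundle, $X\cong m\CP\#n\CPbar$ with $m,n\geq1$.

Conversely, Proposition~\ref{P:examples} provides fibrations on $m\CP\#n\CPbar$ and on~$X_k$. By the previous paragraph $X_k$ is on the list. Being spin, it is a connected sum of copies of $S^2\times S^2$, and $\chi(X_k)=2k+2$ shows that there are exactly~$k$ of them.
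\end{proof}

\section{Concluding remarks}

The base~$S^2$ is implicit in the statement of~\cite[Theorem~1.1]{Behrens} and explicit in its proof in~\cite[Section~6]{Behrens}. It cannot be left arbitrary, since a birth on the projection $S^2\times B\to B$ gives a genus one fibration over any closed, oriented surface~$B$.

The Kirby calculus in~\cite[Section~5]{Behrens} also yields substitution formulas in higher genus, which we have not reproved. Theorem~\ref{T:main} needs less, because in genus one the whole fiber between two dual vanishing cycles is a Heegaard surface of~$S^3$.

\end{document}
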